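\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{A Short Proof of Rank Selection for\\ Buchsbaum* Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Browder and Klee proved that every proper rank-selected subcomplex of a balanced, doubly Buchsbaum simplicial complex is Buchsbaum*. A short proof of this theorem is given, directly from the definitions. It consists of two applications of one elementary lemma on cycles and boundaries, and it treats all sets of ranks at once. The same argument covers balanced complexes of arbitrary type.
\end{abstract}

\section{Introduction}

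A useful way to count the faces of a balanced simplicial complex is to keep only a few of its colors, estimate the face numbers of the resulting \textit{rank-selected subcomplex}, and sum over all choices of colors. For this to work, the subcomplexes must inherit good properties. Stanley \cite{St} shows that they inherit the Cohen-Macaulay property.

Athanasiadis and Welker \cite{AW} introduce Buchsbaum* complexes, a class that contains both the doubly Cohen-Macaulay (2-CM) complexes and the orientable homology manifolds. Roughly speaking, a Buchsbaum complex is Buchsbaum* if each top-dimensional local cycle is part of a global cycle. Answering one of their questions, Browder and Klee \cite[Theorem 3.1]{BK} prove that the proper rank-selected subcomplexes of a balanced, doubly Buchsbaum complex are Buchsbaum*. Athanasiadis \cite[Theorem 3.5]{Ath} observes that their proof also applies when one deletes a set of vertices that meets every facet exactly once. We know of no other proof.

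The argument in \cite{BK} draws on three earlier theorems. Stanley's theorem shows that the subcomplex is Buchsbaum. The fact that Buchsbaum* complexes are doubly Buchsbaum \cite{AW}, which rests on work of Miyazaki \cite{Mi}, reduces the problem to the removal of one color. The vertices of that color are then deleted in turn, and each step is a diagram chase in the long exact sequences of contrastars. The chase needs a vanishing result that comes from Walker's theorem \cite{Wa} on the topological invariance of the 2-CM property.

Our goal is a proof that needs none of these theorems and no exact sequences. The idea is to extend a cycle in the link of a face $\tau$ by \textit{one vertex of $\tau$ at a time}. To extend across a vertex $u$, we need only fill the cycle while avoiding $u$, and the doubly Buchsbaum hypothesis is a statement about exactly this deletion. A single lemma (Lemma \ref{fill}) moves the filling into the selected colors. The same lemma shows that the subcomplex is Buchsbaum. Since the coloring is used only to count the selected vertices in a facet, we obtain a more general statement (Theorem \ref{general}) at no extra cost.

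Lemma \ref{fill} belongs to the tradition of topological proofs of rank selection; see Baclawski \cite{Bac}, Munkres \cite{Mu}, and Holmes and Lyle \cite{HL}. Injectivity in homology under vertex deletion is also the key step in \cite{BK}, where it is proved for contrastars. Vertex sets that meet every facet in at least $s$ vertices are used by Oba \cite{Oba} in the study of rigidity. Comparing the local homology of nested faces goes back to \cite[Theorem 4.3]{Mi} and \cite[Proposition 2.8]{AW}.

Section 2 contains the definitions, and Section 3 contains the proof. In Section 4 we recall how the theorem yields the balanced lower bound inequality of \cite{BK}. (The bounds for flag complexes in \cite{BK} are independent of rank selection and are not treated here.) Section 5 discusses the hypotheses.

\section{Notation and Definitions}

All simplicial complexes are finite and contain the empty face. The \textit{link} of a face $\tau$ of $\Delta$ is $\lk_\Delta\tau=\{\sigma\in\Delta:\sigma\cap\tau=\emptyset,\ \sigma\cup\tau\in\Delta\}$, and its \textit{contrastar} $\cost_\Delta\tau$ consists of the faces that do not contain $\tau$. For any set $U$, let $\Delta[U]$ consist of the faces contained in $U$. For a vertex $u$, let $\Delta-u$ consist of the faces that avoid $u$.

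We fix a field $\mathbf{k}$ and work with augmented simplicial chains over $\mathbf{k}$, so that the empty face is a cycle of degree $-1$. A cycle \textit{bounds in} $\Delta$ if it is the boundary of a chain of $\Delta$. If $\tau$ is an ordered face and $z$ is a chain of its link, then $\tau*z$ is the chain obtained by writing $\tau$ in front of each oriented face of $z$. For a single vertex $v$ we have
\begin{equation}\label{cone}
\partial(v*z)=z-v*\partial z .
\end{equation}

A complex $\Delta$ is \textit{Cohen-Macaulay} if, for each face $\tau$, every cycle of $\lk_\Delta\tau$ of degree less than $\dim\lk_\Delta\tau$ bounds in $\lk_\Delta\tau$. It is \textit{Buchsbaum} if it is pure and the links of its vertices, and hence of all its nonempty faces, are Cohen-Macaulay. A link in a link is again a link, so both properties pass to all links. A Buchsbaum complex $\Delta$ is \textit{doubly Buchsbaum} if $\Delta-u$ is Buchsbaum of the same dimension as $\Delta$ for each vertex $u$. The class of 2-CM complexes is obtained by replacing Buchsbaum with Cohen-Macaulay in this definition.

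\begin{definition}
A complex $\Delta$ of dimension $d-1$ is \textbf{balanced} if it is given with a map $\kappa$ from its vertices to $[d]=\{1,\ldots,d\}$ that is injective on each face. Its \textbf{rank-selected subcomplexes} are $\Delta_S=\Delta[\kappa^{-1}(S)]$ for $S\subseteq[d]$.
\end{definition}

\begin{definition}[\cite{AW}]
A Buchsbaum complex $\Gamma$ of dimension $n$ is \textbf{Buchsbaum*} if the natural map $\widetilde H_n(|\Gamma|)\to H_n(|\Gamma|,|\Gamma|-p)$ is onto for each point $p\in|\Gamma|$.
\end{definition}

Let us spell this out in terms of chains. If $p$ lies in the relative interior of a face $\tau$, then $|\Gamma|-p$ deformation retracts onto $|\cost_\Gamma\tau|$, so the target is $H_n(\Gamma,\cost_\Gamma\tau)$. There are no $(n+1)$-chains, so this group consists of the chains $\tau*z$ in which $z$ is a \textit{top cycle} of $\lk_\Gamma\tau$, that is, a cycle of degree $n-|\tau|$. The natural map discards the faces that do not contain $\tau$. Thus a Buchsbaum complex $\Gamma$ is Buchsbaum* exactly when every face $\tau$ has the following property, which is trivial for $\tau=\emptyset$.
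\begin{itemize}
\item[(E)] For each top cycle $z$ of $\lk_\Gamma\tau$, there is a cycle $\tau*z+c$ of $\Gamma$ such that no face of $c$ contains $\tau$.
\end{itemize}

\section{Balanced Buchsbaum* Complexes}

This section is devoted to the following theorem.

\begin{theorem}[Browder and Klee]\label{main}
If $\Delta$ is balanced and doubly Buchsbaum of dimension $d-1$, then $\Delta_S$ is Buchsbaum* for every $S\subsetneq[d]$.
\end{theorem}

Each facet of $\Delta$ has one vertex of each color. Hence Theorem \ref{main} is the case $U=\kappa^{-1}(S)$, $s=|S|$ of the next statement.

\begin{theorem}\label{general}
Let $\Delta$ be doubly Buchsbaum of dimension $d-1$, and let $s<d$. If every facet of $\Delta$ has exactly $s$ vertices in a set $U$, then $\Delta[U]$ is Buchsbaum* of dimension $s-1$.
\end{theorem}

We need one lemma. Its hypothesis on links holds in any Buchsbaum complex.

\begin{lemma}\label{fill}
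Suppose that every facet of a complex $K$ has at least $r$ vertices in $U$, and that the link of every vertex outside $U$ is Cohen-Macaulay. If a cycle $z$ of $K[U]$ of degree at most $r-2$ bounds in $K$, then it bounds in $K[U]$.
\end{lemma}

\begin{proof}
We induct on the number of vertices of $K$ outside $U$. If there are none, then $K[U]=K$. Otherwise, let $v$ be one of them and put $L=\lk_Kv$. Both $(K,U\cup\{v\})$ and $(L,U)$ satisfy the hypotheses with the same $r$ and with fewer outside vertices.

By induction for the first pair, $z=\partial(b+v*a)$, where $b$ is a chain of $K[U]$ and $a$ is a chain of $L[U]$ of the same degree as $z$. Since $z$ avoids $v$, equation \eqref{cone} gives $\partial a=0$ and $z=\partial b+a$. The cycle $a$ bounds in $L$, because $L$ is Cohen-Macaulay of dimension at least $r-1$. By induction for the second pair, $a$ bounds in $L[U]\subseteq K[U]$. Hence $z$ bounds in $K[U]$.
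\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\Gamma=\Delta[U]$. Its facets are the intersections of $U$ with the facets of $\Delta$, so it is pure of dimension $s-1$. Let $\tau$ be a nonempty face of $\Gamma$, and let $z$ be a cycle of $\lk_\Gamma\tau$ of degree $i\le s-|\tau|-1$. Since $\lk_\Delta\tau$ is Cohen-Macaulay of dimension $d-|\tau|-1>i$, the cycle $z$ bounds in $\lk_\Delta\tau$.

Suppose first that $i\le s-|\tau|-2$. Lemma \ref{fill}, with $K=\lk_\Delta\tau$ and $r=s-|\tau|$, shows that $z$ bounds in $K[U]=\lk_\Gamma\tau$. Therefore $\Gamma$ is Buchsbaum.

Now suppose that $z$ is a top cycle, so $i=s-|\tau|-1$. We prove (E) by induction on $|\tau|$. Let $u$ be the last vertex of $\tau$, and put $\sigma=\tau\setminus\{u\}$ and $K=\lk_{\Delta-u}\sigma$. Then $z$ bounds in $K$, because $K\supseteq\lk_\Delta\tau$. By hypothesis, $\Delta-u$ is Buchsbaum and its facets are facets of $\Delta$. So $K$ is Buchsbaum, and each of its facets has $s-|\sigma|=i+2$ vertices in $U$. Lemma \ref{fill} gives a chain $b$ of $K[U]=(\lk_\Gamma\sigma)-u$ with $\partial b=z$. By \eqref{cone}, $u*z-b$ is a top cycle of $\lk_\Gamma\sigma$. Property (E) for $\sigma$ now provides a cycle
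\[
\sigma*(u*z-b)+c\;=\;\tau*z+(c-\sigma*b)
\]
of $\Gamma$, where no face of $c$ contains $\sigma$. No face of $\sigma*b$ contains $u$, so this is the cycle required by (E) for $\tau$.
\end{proof}

For $m\ge1$, a complex $\Delta$ is called \textit{$m$-Buchsbaum*} if deleting any set of fewer than $m$ vertices leaves a Buchsbaum* complex of the same dimension \cite{AW}. As in \cite{BK}, Theorem \ref{main} has the following consequence.

\begin{corollary}\label{star}
Every rank-selected subcomplex of a balanced $m$-Buchsbaum* complex is $m$-Buchsbaum*. In particular, rank selection preserves the Buchsbaum* property.
\end{corollary}

\begin{proof}
We may assume that $S\ne[d]$. Let $\Delta'$ be obtained from $\Delta$ by deleting fewer than $m$ vertices of $\Delta_S$. Then $\Delta'$ is balanced and Buchsbaum* of dimension $d-1$. Every Buchsbaum* complex is doubly Buchsbaum \cite[Corollary 2.9]{AW}, so $\Delta'_S$ is Buchsbaum* of dimension $|S|-1$. This is the complex obtained by deleting the same vertices from $\Delta_S$.
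\end{proof}

\section{Lower Bounds}

Let $f_0$ and $f_1$ count the vertices and edges of a $(d-1)$-dimensional complex, and recall that $h_1=f_0-d$ and $h_2=f_1-(d-1)f_0+\binom d2$. Athanasiadis and Welker \cite[Theorem 4.1]{AW} show that for $d\ge3$ the graph of a connected Buchsbaum* complex of dimension $d-1$ is generically $d$-rigid. In dimension two this gives $f_1\ge3f_0-6$. Browder and Klee combine this result with a summation argument of Goff, Klee, and Novik \cite{GKN}. We include the deduction, since Lemma \ref{fill} also supplies the connectivity that it requires.

\begin{theorem}[{\cite[Theorem 4.1]{BK}}]
For $d\ge3$, every connected, balanced Buchsbaum* complex $\Delta$ of dimension $d-1$ satisfies $2h_2(\Delta)\ge(d-1)h_1(\Delta)$.
\end{theorem}

\begin{proof}
Let $|S|=3$. The complex $\Delta_S$ is Buchsbaum* by Corollary \ref{star}. The difference of any two of its vertices bounds in $\Delta$, and hence in $\Delta_S$ by Lemma \ref{fill}. So $\Delta_S$ is connected, and $f_1(\Delta_S)\ge3f_0(\Delta_S)-6$. Summing over all such $S$ gives
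\[
(d-2)f_1(\Delta)\ \ge\ 3\binom{d-1}{2}f_0(\Delta)-6\binom d3 .
\]
Thus $2f_1\ge3(d-1)f_0-2d(d-1)$, which is the stated inequality.
\end{proof}

\section{Concluding Remarks}

Stanley \cite{St} calls a pure complex \textit{balanced of type} $(a_1,\ldots,a_k)$ if its vertices are colored so that each facet has exactly $a_j$ vertices of color $j$. Theorem \ref{general} shows that Theorem \ref{main} holds for every type with all $a_j\geq1$, and not only for type $(1,\ldots,1)$.

The set $S$ in Theorem \ref{main} must be proper. Two $4$-cycles glued at a vertex form a balanced, doubly Buchsbaum graph in which (E) fails at the common vertex. It is also not enough for $\Delta$ to be Buchsbaum, as a simplex shows.

The hypothesis can, however, be weakened. In Theorem \ref{general} it suffices that $\Delta$ be Buchsbaum and that $\lk_\Delta v$ be 2-CM for each vertex $v\notin U$. Indeed, the proof uses $\Delta-u$ only to apply Lemma \ref{fill} to its links. For this we need to know that vertices outside $U$ have Cohen-Macaulay links in $\Delta-u$, and that $\Delta-u$ is pure of dimension $d-1$. The first fact holds because $\lk_{\Delta-u}v=(\lk_\Delta v)-u$ is Cohen-Macaulay, and hence pure, of dimension $d-2$. For the second, any face $G$ of $\Delta-u$ lies in a facet of $\Delta$, and this facet has a vertex $v\notin U$ since $s<d$. Extending $G\setminus\{v\}$ to a facet of $(\lk_\Delta v)-u$ and adding $v$ gives a $(d-1)$-dimensional face of $\Delta-u$ containing $G$. The case $s=d-1$ of this statement is \cite[Theorem 3.5(ii)]{Ath}.

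\begin{thebibliography}{99}

\bibitem{Ath} C.~A. Athanasiadis, On the M\"obius function of a lower Eulerian Cohen-Macaulay poset, \textit{J. Algebraic Combin.} 35 (2012); arXiv:1105.3148.

\bibitem{AW} C.~A. Athanasiadis and V. Welker, Buchsbaum* complexes, \textit{Math. Z.} 272 (2012); arXiv:0909.1931.

\bibitem{Bac} K. Baclawski, Cohen-Macaulay ordered sets, \textit{J. Algebra} 63 (1980), 226--258.

\bibitem{BK} J. Browder and S. Klee, Lower bounds for Buchsbaum* complexes, \textit{European J. Combin.} 32 (2011); arXiv:1002.1256.

\bibitem{GKN} M. Goff, S. Klee, and I. Novik, Balanced complexes and complexes without large missing faces, \textit{Ark. Mat.} 49 (2011).

\bibitem{HL} B. Holmes and J. Lyle, Rank selection and depth conditions for balanced simplicial complexes, arXiv:1802.03129.

\bibitem{Mi} M. Miyazaki, On 2-Buchsbaum complexes, \textit{J. Math. Kyoto Univ.} 30 (1990), 367--392.

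\bibitem{Mu} J.~R. Munkres, Topological results in combinatorics, \textit{Michigan Math. J.} 31 (1984), 113--128.

\bibitem{Oba} R. Oba, Rigidity of balanced minimal cycle complexes, arXiv:2310.05005.

\bibitem{St} R.~P. Stanley, Balanced Cohen-Macaulay complexes, \textit{Trans. Amer. Math. Soc.} 249 (1979), 139--157.

\bibitem{Wa} J.~W. Walker, \textit{Topology and combinatorics of ordered sets}, Ph.D. thesis, MIT, 1981.

\end{thebibliography}

\end{document}
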